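\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\udeg}{udeg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\newcommand{\degn}{\deg_{\mathrm n}}
\newcommand{\mun}{\mu_{\mathrm n}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\En}{\mathsf E}

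\title[Siegel's lemma in abelian extensions]{Siegel's lemma in abelian extensions\\ of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a function field in one variable over an algebraically closed field of characteristic zero. An algebraic extension $K$ of $F$ is a Siegel field when Siegel's lemma holds over $K$ with an error term that depends only on the dimension.

We show that an abelian extension of $F$ is a Siegel field if and only if it is ramified at finitely many places. In particular $F^{\mathrm{ab}}$ is not a Siegel field. The same criterion holds for every Galois extension $K$ whose group satisfies a law. For such an extension, ramified at the set of places $S$, the logarithmic Hermite constants satisfy
\[c\,|S|-c'\leqslant\gamma_r(K)\leqslant g+\tfrac12|S|\qquad(r\geqslant 2),\]
where $g$ is the genus of $F$, and $c>0$ and $c'$ depend only on $F$ and on the law.
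\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{} A system of linear equations may acquire solutions of much smaller height when its field of definition is enlarged. We ask how complicated the enlargement has to be. The basic statement is the following ``absolute Siegel lemma'', in which heights are absolute and logarithmic.

\begin{theo}[Roy--Thunder \cite{RT}, Zhang \cite{Zhang}]\label{Thm:abs}
For every $r\geqslant 1$ there is a constant $C(r)$ such that any subspace $V$ of dimension $r$ of any $\overline{\Q}{}^N$ contains a non-zero vector $x$ with
\[h(x)\leqslant \frac1r\,h(V)+C(r).\]
\end{theo}

If $V$ is defined over a number field and $x$ is required to be rational over that field, the estimate of Bombieri and Vaaler \cite{BV} contains an additional term, proportional to the logarithm of the root discriminant. In Theorem \ref{Thm:abs} this term is removed by solving auxiliary equations of large degree, whose Galois groups are not controlled.

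\subsection{} Gaudron and R\'emond \cite{GR} call a subfield $K$ of $\overline\Q$ a \emph{Siegel field} when a bound of this kind holds, with $x$ rational over $K$, for all rigid adelic spaces over $K$ (see also \cite{Gaudron}). Besides number fields and $\overline\Q$, infinite class field towers are examples. They also prove that a field of infinite degree with the Northcott property is never a Siegel field.

These results do not decide two natural cases: the maximal abelian extension $\Q^{\mathrm{ab}}$, and the compositum $\Q^{(d)}$ of all number fields of degree at most $d$.

\begin{prob}\label{Pb:arith}
Is $\Q^{\mathrm{ab}}$ a Siegel field? Is $\Q^{(d)}$ one, for $d\geqslant 3$?
\end{prob}

Indeed $\Q^{\mathrm{ab}}$ does not have the Northcott property. Whether $\Q^{(d)}$ has it is a question of Bombieri and Zannier \cite{BZ}, which is open for every $d\geqslant 3$ (see \cite{Kala}).

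We do not solve Problem \ref{Pb:arith} itself. We solve its counterpart for function fields of characteristic zero, which to our knowledge has not been treated before.

\subsection{}\label{Sub:setting} Throughout, $k$ is an algebraically closed field of characteristic zero, $X$ is a smooth projective connected curve of genus $g$ over $k$, and $F=k(X)$. A \emph{cover} is a finite morphism between smooth projective connected curves. We write $X_L\to X$ for the cover attached to a finite extension $L$ of $F$.

If $Y\to X$ is a cover and $E$ is a non-zero vector bundle on $Y$, the normalized degree and slope of $E$ are
\[\degn E:=\frac{\deg E}{\deg(Y/X)},\qquad \mun(E):=\frac{\degn E}{\rk E}.\]
They are unchanged when $E$ is replaced by its pull-back $E_{Y'}$ to a cover $Y'$ of $Y$.

Let $K$ be an algebraic extension of $F$. The role of rigid adelic spaces is played by the \emph{vector bundles over $K$}, that is, the vector bundles $E$ on the curves $X_L$, where $L\subset K$ is finite over $F$. For such a bundle we put
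\[\udeg_K E:=\sup_{L',M}\ \degn M,\]
where $L'$ runs over the finite extensions of $L$ in $K$, and $M$ over the line subbundles of $E_{X_{L'}}$. The (logarithmic) \emph{Hermite constants} of $K$ are
\[\gamma_r(K):=\sup_{\rk E=r}\big(\mun(E)-\udeg_K E\big).\]
The trivial bundle shows that $\gamma_r(K)\in[0,+\infty]$. We say that $K$ is a \emph{Siegel field} if $\gamma_r(K)$ is finite for every $r$.

\begin{prob}\label{Pb:geom}
Which abelian extensions of $F$ are Siegel fields? Is $F^{\mathrm{ab}}$ one? Is the compositum $F^{(d)}$ of the extensions of $F$ of degree at most $d$ one?
\end{prob}

\subsection{} There are two known sources of Siegel fields in this setting. The first is the algebraic closure $\overline F$. The number $\udeg_{\overline F}E$ is the stable upper degree of $E$, and it equals the maximal slope of $E$ (see Bost and Chen \cite[\S1.5]{BC}). Hence $\gamma_r(\overline F)=0$ for every $r$.

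The second source is the analogue of class field towers.

\begin{prop}\label{Pro:upper}
If $K/F$ is unramified outside a finite set $S$ of places, then $\gamma_r(K)\leqslant g+\frac12|S|$ for every $r$.
\end{prop}

\begin{proof}
Let $L\subset K$ have degree $n$ over $F$ and genus $g_L$. Let $E$ be a vector bundle on $X_L$, of slope $\mu=\deg E/\rk E$. Choose a line bundle $M$ with $\mu-g_L\leqslant\deg M<\mu-g_L+1$. By Riemann--Roch there is a non-zero map $M\to E$, so $E$ has a line subbundle of degree at least $\mu-g_L$. The Riemann--Hurwitz formula gives $2g_L-2\leqslant n(2g-2+|S|)$, whence $g_L/n\leqslant g+\frac12|S|$.
\end{proof}

On a single curve this estimate has the right order of magnitude. The line subbundles of a general bundle of rank two on $X_L$ have degree at most $\mu-(g_L-1)/2$ (see \cite{LN}). This says nothing, however, about the line subbundles that appear on covers of large degree.

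Nor can one argue through a Northcott property. The sums $\sqrt{t-s_1}+\dots+\sqrt{t-s_m}$, with distinct $s_i\in k$, have degree $2^m$ over $k(t)$ and height at most $1/2$.

\subsection{} Let $w$ be a non-trivial element of the free group on two letters $a,b$. A group \emph{satisfies the law $w$} if $w$ takes the value $1$ on every pair of its elements. Abelian groups, solvable groups of given derived length, and groups of finite exponent satisfy laws. Since every finitely generated free group embeds in the free group of rank two, a law in more letters implies a law in two letters.

Our main result is the following.

\begin{theoA}
There are constants $c>0$ and $c'$, depending only on $X$ and $w$, with the following property. Let $K/F$ be a Galois extension whose group satisfies the law $w$, and let $S$ be the set of places of $F$ that ramify in $K$. Then, for every $r\geqslant 2$,
\[c\,|S|-c'\leqslant\gamma_r(K)\leqslant g+\tfrac12|S|.\]
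In particular, $K$ is a Siegel field if and only if $S$ is finite.
\end{theoA}

This answers Problem \ref{Pb:geom}. Every place of $F$ ramifies in some quadratic extension. So $F^{\mathrm{ab}}$ and $F^{(d)}$ ($d\geqslant2$) are not Siegel fields, and neither is the field of functions expressible over $F$ by radicals of a given nesting depth $\geqslant 1$. The example of $\overline F$ shows that the hypothesis on the Galois group cannot be dropped.

The failure already occurs for one equation in three unknowns. For $x\in L^3\setminus\{0\}$, let $h(x)$ be the degree of the corresponding map $X_L\to\PP^2$, divided by $[L:F]$.

\begin{coro}\label{Cor:equation}
Let $K$ be as in Theorem A, with $S$ infinite. For all positive integers $D$ and $T$ there is a non-zero $\ell=(\ell_0,\ell_1,\ell_2)\in K^3$ such that every non-zero solution of
\[\ell_0x_0+\ell_1x_1+\ell_2x_2=0\]
in an extension of $K$ of degree at most $D$ satisfies $h(x)\geqslant\frac12h(\ell)+T$.
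\end{coro}

Both statements follow from a theorem on bundles of rank two. The \emph{monodromy group} of a cover $Y\to X$ is the Galois group of the Galois closure of $k(Y)/F$. We call $Y\to X$ a \emph{$w$-cover} if this group satisfies the law $w$.

\begin{theoB}
There are constants $c>0$ and $c''$, depending only on $X$ and $w$, with the following property. Let $X'\to X$ be a Galois cover branched over $m$ points. Then $X'$ carries a vector bundle $E$ of rank two such that
\[\degn M\leqslant\mun(E)-cm+c''\]
for every cover $Y\to X'$ such that $Y\to X$ is a $w$-cover, and for every line subbundle $M$ of $E_Y$.
\end{theoB}

No restriction is placed on the degree of $Y$, nor on the number or the position of its branch points.

\subsection{} We describe the proof when $k=\C$. The projective bundle of $E$ is a flat bundle of round spheres. A line subbundle $M$ of $E_Y$ is then a holomorphic section of this sphere bundle, and $\mun(E)-\degn M$ is its Dirichlet energy, suitably normalized.

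Consider two loops $a,b$ in $X$. The loop $w(a,b)$ lifts to closed loops in every $w$-cover. If its holonomy is a non-trivial rotation, a section must either move along these lifts or stay near the axis of the rotation. Using three such words, whose holonomies have no common axis, we force the section to move. This costs a definite amount of energy on each sheet, provided $a$ and $b$ can be translated by a distance comparable to their length.

It remains to find a number of disjoint such configurations proportional to $m$, whatever the position of the $m$ branch points, and to prescribe the holonomy on each of them independently.

Several ingredients are borrowed. Flat unitary bundles are the classical source of stable bundles \cite{NS}. Bounding the degree of a holomorphic map from below through its energy is the method of Li and Yau \cite{LY}. It was applied to gonality in \cite{Abr} and \cite{EHK}, and Ellenberg \cite{Ell} relates it to heights in infinite extensions. Those applications rest on a spectral gap for the covers; here the law takes its place, and the local estimate is a length--area argument in the style of Gr\"otzsch and Ahlfors. The disjoint configurations come from a decomposition theorem of Grigor'yan, Netrusov and Yau \cite{GNY}, which develops an idea of Korevaar \cite{Kor}.

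Section \ref{Sec:laws} contains the facts we need on laws and rotations. The energy estimates are proved in Section \ref{Sec:energy}, and the plane geometry in Section \ref{Sec:frames}. We prove Theorem B in Section \ref{Sec:B}, and deduce Theorem A and Corollary \ref{Cor:equation} in Section \ref{Sec:A}.

\section{Laws and rotations}\label{Sec:laws}

In this section we record how laws pass to covers. We then show that a law is violated by suitable pairs of rotations, in a uniform way.

\subsection{Covers satisfying a law}

\begin{lemm}\label{Lem:covers}
\begin{enumerate}[1)]
\item If $K/F$ is Galois and $\Gal(K/F)$ satisfies $w$, then $X_L\to X$ is a $w$-cover for every finite subextension $L$ of $K/F$.
\item If $Y\to X$ is a $w$-cover and $Y'\to Y$ is a cover of degree at most $D$, then $Y'\to X$ is a $w^{D!}$-cover.
\end{enumerate}
\end{lemm}

\begin{proof}
In 1), the monodromy group is a quotient of $\Gal(K/F)$.

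In 2), the monodromy group of $Y'$ acts faithfully on the set of $F$-embeddings of $k(Y')$ in $\overline F$. This set maps equivariantly onto the corresponding set for $Y$, with fibres of cardinality at most $D$. Any value of $w$ preserves each fibre, so its $D!$-th power is trivial.
\end{proof}

The word $w^{D!}$ is again non-trivial, because free groups are torsion-free.

\subsection{Rotations}

Let $\Sph$ be the unit sphere of $\R^3$. Each element of $\SO$ has an \emph{angle} in $[0,\pi]$, which determines its conjugacy class.

\begin{lemm}\label{Lem:four}
Let $\theta_1,\dots,\theta_4\in[2\pi/3,\pi]$. Every element of $\SO$ is a product $R_1R_2R_3R_4$, where $R_j$ has angle $\theta_j$.
\end{lemm}

\begin{proof}
Every rotation is a product of two half-turns, and all half-turns are conjugate. So it suffices to obtain one half-turn as a product of rotations of given angles $\theta,\theta'\in[2\pi/3,\pi]$.

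Represent such rotations by the unit quaternions $\cos\frac\theta2+v\sin\frac\theta2$ and $\cos\frac{\theta'}2+v'\sin\frac{\theta'}2$, with $v,v'\in\Sph$. The real part of their product vanishes when $\langle v,v'\rangle=\cot\frac\theta2\cot\frac{\theta'}2$. This number lies in $[0,1/3]$, so suitable $v,v'$ exist.
\end{proof}

We attach to $w$ the three words
\[u_0:=w(b,aba^{-1}),\qquad u_1:=au_0a^{-1},\qquad u_2:=bu_0b^{-1}.\]
They take only the value $1$ in any group that satisfies $w$. The substitution in $u_0$ is needed because $a$ will be represented by a rotation of prescribed finite order.

\begin{lemm}\label{Lem:delta}
There is a constant $\delta=\delta(w)>0$ such that, for every $A\in\SO$ with angle in $[2\pi/3,\pi]$, there exists $B\in\SO$ satisfying
\begin{equation}\label{Equ:delta}
\sum_{j=0}^2\big|u_j(A,B)v-v\big|^2\geqslant\delta\qquad\text{for all }v\in\Sph.
\end{equation}
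\end{lemm}

\begin{proof}
Let $\varphi(A,B)$ be the minimum over $v\in\Sph$ of the left-hand side. The functions $\varphi$ and $A\mapsto\max_B\varphi(A,B)$ are continuous, and $A$ ranges over a compact set. So it suffices to find, for each $A$, some $B$ with $\varphi(A,B)>0$.

We first find $B$ with $u_0(A,B)\neq1$. Let $R(\beta,v)$ be the rotation by $\beta$ about $v\in\Sph$, and put $v_\alpha=(\sin\alpha,0,\cos\alpha)$. The map
\[W(\alpha,\beta):=w\big(R(\beta,v_0),R(\beta,v_\alpha)\big)\]
is real analytic on $\R^2$. By Hausdorff's theorem, $\SO$ contains two elements $B_0,C$ that freely generate a free group. Then $B_0$ and $CB_0C^{-1}$ also freely generate a free group, and this pair is conjugate to a pair $(R(\beta,v_0),R(\beta,v_\alpha))$. Hence $W$ is not identically $1$. By analyticity, $W(\alpha,\beta)\neq1$ for some $\beta$ and some $\alpha\in\,]0,2\pi/3[$.

As $v$ moves from the axis of $A$ to the orthogonal plane, the angle between $v$ and $Av$ varies continuously from $0$ to the angle of $A$. Choose $v$ for which it equals $\alpha$, and let $B=R(\beta,v)$. Then $ABA^{-1}=R(\beta,Av)$, so $u_0(A,B)$ is conjugate to $W(\alpha,\beta)\neq1$.

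The condition $u_0(A,B)\neq1$ is open in $B$. We may therefore assume in addition that the angle of $B$ is neither $0$ nor $\pi$, and that its axis is neither parallel nor orthogonal to that of $A$. Then no line of $\R^3$ is stable under both $A$ and $B$.

Suppose that $v\in\Sph$ were fixed by the three rotations $u_j(A,B)$. Then $v$, $A^{-1}v$ and $B^{-1}v$ would all lie on the axis of $u_0(A,B)$. This axis would be stable under $A$ and $B$, which is impossible. Thus $\varphi(A,B)>0$.
\end{proof}

\section{The energy of sections of flat bundles}\label{Sec:energy}

In this section $k=\C$. We bound the energy of a section from above in terms of degrees, and from below in terms of holonomy.

\subsection{Energy and degree}

We identify $\Sph$ conformally with $\PP^1(\C)$. A \emph{flat sphere bundle} on a Riemann surface is a bundle with fibre $\Sph$ whose transition functions are locally constant with values in $\SO$. It is in particular a holomorphic $\PP^1$-bundle. The area form of $\Sph$ defines a $2$-form $\omega$ on its total space.

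In a flat trivialization and a holomorphic coordinate $z=\xi+i\eta$, a smooth section $x$ is a map to $\Sph$. We put $|dx|^2=|x_\xi|^2+|x_\eta|^2$. The measure $|dx|^2\,d\xi\,d\eta$ does not depend on these choices, and the \emph{energy} of $x$ is
\[\En(x):=\frac12\int|dx|^2\,d\xi\,d\eta.\]
If $J$ denotes the complex structure of $\Sph$, then $|dx|^2=2\omega(x_\xi,x_\eta)+|x_\xi+Jx_\eta|^2$. Hence, on a compact Riemann surface,
\begin{equation}\label{Equ:energy}
\En(x)=\int x^*\omega+\frac12\int|x_\xi+Jx_\eta|^2\,d\xi\,d\eta.
\end{equation}

Let $P$ be a flat sphere bundle on a compact Riemann surface $X'$. Since $H^2(X',\cO^\times)=0$, it is the bundle of lines of a holomorphic vector bundle $E$ of rank two. We fix hermitian metrics on $X'$ and $E$.

In order to treat constant fields other than $\C$, we allow a perturbation of the operator $\bar\partial_E$. For $k=\C$, the case $\alpha=0$ of the next statement would suffice.

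\begin{prop}\label{Pro:degree}
There is a constant $C$, depending only on the above data, with the following property. Let $\alpha$ be a smooth $(0,1)$-form on $X'$ with values in $\End E$, and let $Y\to X'$ be a cover. Let $M\subset E_Y$ be a line subbundle which is holomorphic for the pull-back of $\bar\partial_E+\alpha$. Then the section $x$ of $P_Y$ defined by $M$ satisfies
\[\En(x)\leqslant4\pi\Big(\frac12\deg E_Y-\deg M\Big)+C\,\|\alpha\|_\infty^2\deg(Y/X').\]
\end{prop}

\begin{proof}
The pull-back by $x$ of the vertical tangent bundle of $P_Y$ is $\Hom(M,E_Y/M)$. For the round metric, the Chern form of the vertical tangent bundle is $\omega/2\pi$. Therefore
\[\int_Yx^*\omega=2\pi(\deg E_Y-2\deg M).\]

It remains to bound the last term of \eqref{Equ:energy}. Cover $X'$ by finitely many closed coordinate discs. Near each of them, choose a flat trivialization of $P$ and lift it to a holomorphic basis of $E$, in which $\alpha=(\alpha_{ij})\,d\bar z$. Away from the ramification points, $z$ is also a coordinate on $Y$. Where $M$ is spanned by $(1,f)$, its holomorphy means that
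\[\partial f/\partial\bar z=-\alpha_{21}+(\alpha_{11}-\alpha_{22})f+\alpha_{12}f^2.\]
So $|x_\xi+Jx_\eta|=4\,|\partial f/\partial\bar z|/(1+|f|^2)$ is at most $\|\alpha\|_\infty$ times a constant independent of $Y$ and $M$. The same holds where $M$ is spanned by $(f,1)$. We conclude by integrating over the $\deg(Y/X')$ sheets above each disc.
\end{proof}

\subsection{A lower bound near a frame}

\begin{defi}
A \emph{frame} of centre $s\in\C$ and scale $d>0$ is the union $\Theta$ of two circles of centre $s$ and of a radial segment joining them. The radii of the circles are $\rho_1d$ and $\rho_2d$, with $\rho_1\in\{\frac18,\frac14\}$ and $\rho_2\in\{2,3\}$. The \emph{collar} $\Theta^+$ is the set of points at distance less than $d/20$ from $\Theta$.
\end{defi}

We take the inner end of the segment as base point. Let $a$ be the loop along the inner circle. Let $b$ be the loop that follows the segment, then the outer circle, then the segment backwards. Both have length at most $25d$, and they freely generate $\pi_1(\Theta)$. Loops are composed from right to left, so that holonomy and monodromy are homomorphisms.

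A flat sphere bundle on $\Theta^+$ is said to be \emph{twisted} if its holonomies $A$ and $B$ along $a$ and $b$ satisfy \eqref{Equ:delta}. This condition is invariant under simultaneous conjugation of $A$ and $B$.

\begin{prop}\label{Pro:local}
There is a constant $\kappa=\kappa(w)>0$ with the following property. Let $\Theta$ be a frame whose collar lies in a holomorphic chart of $X$, and let $P$ be a twisted flat sphere bundle on $\Theta^+$. Let $p:Y\to X$ be a $w$-cover of degree $n$. Then every smooth section $x$ of $p^*P$ over $p^{-1}(\Theta^+)$ satisfies
\[\En(x)\geqslant\kappa n.\]
\end{prop}

\begin{proof}
Let $l$ be the largest length of the words $u_0,u_1,u_2$. Let $\sigma_j$ be the loop $u_j(a,b)$ in $\Theta$. Its length $|\sigma_j|$ is at most $25ld$. For $z\in\Theta^+$ outside the branch locus of $p$, put
\[e(z):=\sum_{y\in p^{-1}(z)}|dx|^2(y),\]
where derivatives are taken in the coordinate of the chart. The integral of $e$ over $\Theta^+$ is $2\En(x)$.

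For almost every $\tau\in\C$ with $|\tau|<d/20$, the translate $\Theta+\tau$ contains no branch point of $p$. Fix such a $\tau$. The translates $\Theta+t\tau$, for $0\leqslant t\leqslant1$, stay in $\Theta^+$. So the holonomies $A,B$ along $a+\tau$ and $b+\tau$ still satisfy \eqref{Equ:delta}.

Let $y$ be a point of $Y$ above the base point of $\Theta+\tau$. Since the monodromy group of $p$ satisfies $w$, the lift $\sigma_{j,y}$ of $\sigma_j+\tau$ starting at $y$ is a \emph{closed} loop. Trivialize $p^*P$ along this lift by parallel transport. Then $x$ becomes a path in $\Sph$ from $v=x(y)$ to $u_j(A,B)^{-1}v$. The length of this path is at least $|u_j(A,B)v-v|$. By \eqref{Equ:delta} and the Cauchy--Schwarz inequality,
\[\delta\leqslant\sum_{j=0}^2\Big(\int_{\sigma_{j,y}}|dx|\,|dz|\Big)^2\leqslant\sum_{j=0}^2|\sigma_j|\int_{\sigma_{j,y}}|dx|^2\,|dz|.\]

At each instant, the $n$ lifts of $\sigma_j+\tau$ pass through the $n$ distinct points of a fibre. Summing over $y$, we obtain
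\[n\delta\leqslant\sum_{j=0}^2|\sigma_j|\int_{\sigma_j}e(z+\tau)\,|dz|.\]
We now integrate over $\tau$. For fixed $z\in\Theta$, the integral of $e(z+\tau)$ is at most $2\En(x)$. Hence
\[n\delta\,\frac{\pi d^2}{400}\leqslant3\,(25ld)^2\cdot2\En(x).\]
The scale $d$ cancels, and the proposition holds with $\kappa=\pi\delta/(1\,500\,000\,l^2)$.
\end{proof}

\section{Frames adapted to a finite set}\label{Sec:frames}

In this section we construct many disjoint frames from an arbitrary finite subset of the plane. An \emph{annulus} is a set
\[Z=\{z\in\C\mid R_0\leqslant|z-o|<R_1\},\qquad0\leqslant R_0<R_1<\infty.\]
For $t\geqslant1$, we denote by $tZ$ the annulus with the same centre and with radii $R_0/t$ and $tR_1$. We fix
\[\lambda:=2^{10},\qquad N_0:=2404.\]

\subsection{Disjoint annuli}

Annuli are defined in the same way in any metric space. We use the following result \cite[Theorem 1.1]{GNY}.

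\begin{theo}[Grigor'yan--Netrusov--Yau]\label{Thm:GNY}
Let $\mathcal X$ be a metric space in which balls are precompact, and in which every ball can be covered by $N$ balls of half its radius. Let $\nu$ be a finite non-zero Radon measure on $\mathcal X$ without atoms. For every integer $q\geqslant1$ there are annuli $Z_1,\dots,Z_q$ such that the $2Z_i$ are pairwise disjoint and $\nu(Z_i)\geqslant c_0\,\nu(\mathcal X)/q$. Here $c_0>0$ depends only on $N$.
\end{theo}

\begin{lemm}\label{Lem:annuli}
There is an absolute constant $c_1>0$ with the following property. Let $S$ be a finite subset of the open unit disc, and suppose that $q:=\lfloor c_1|S|\rfloor\geqslant2$. Then there are annuli $Z_1,\dots,Z_q$, each containing at least $N_0$ points of $S$, such that the $\lambda Z_i$ are pairwise disjoint and contained in $\{|z|<4\lambda\}$.
\end{lemm}

\begin{proof}
Choose $\varepsilon>0$ such that distinct points of $S$ are at distance at least $10\varepsilon$. Let $\nu$ be the sum of the uniform probability measures on the discs of radius $\varepsilon$ centred at the points of $S$. We apply Theorem \ref{Thm:GNY} to $\C$ with the metric $|z-z'|^{1/11}$, and set $c_1=c_0/(N_0+1)$. We obtain euclidean annuli $Z'_1,\dots,Z'_q$ of measure at least $N_0+1$, such that the $2^{11}Z'_i$ are pairwise disjoint.

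Let $Z'$ be one of them, with centre $o$ and radii $R_0,R_1$. It meets at least $N_0+1$ of the small discs, so $R_1\geqslant4\varepsilon$. The centre $s$ of such a disc satisfies $R_0-\varepsilon\leqslant|s-o|<2R_1$. If $|s-o|<R_0/2$, then $R_0<2\varepsilon$ and so $|s-o|<\varepsilon$. This happens for at most one $s$. Thus $Z_i:=2Z_i'$ contains at least $N_0$ points of $S$, and the $\lambda Z_i$ are pairwise disjoint.

Suppose that the centre $o$ of some $Z_i$ satisfied $|o|\geqslant2$. The distances from $o$ to any two points of the unit disc would then differ by a factor of at most $3$. So $\lambda Z_i$ would contain the unit disc and would meet the other annuli, which is impossible.

Hence every centre satisfies $|o|<2$. We may then reduce all outer radii to at most $3$ without losing a point of $S$. After this, $\lambda Z_i\subset\{|z|<4\lambda\}$.
\end{proof}

\subsection{A frame in each annulus}

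The complement of a frame in the Riemann sphere consists of three open topological discs. We call them its inner, middle and outer \emph{faces}.

\begin{lemm}\label{Lem:frame}
Let $Z$ be an annulus, and let $S\subset Z$ be a finite set with $|S|\geqslant N_0$. There are a frame $\Theta$ and a subset $\Sigma\subset S$ of nine points such that:
\begin{enumerate}[1)]
\item the collar $\Theta^+$ is disjoint from $\Sigma$ and lies in the interior of $\lambda Z$;
\item the inner face contains one point of $\Sigma$, and each of the other two faces contains four.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $o$ be the centre of $Z$, and let $R_0,R_1$ be its radii. Among the subsets of $S$ with seven elements, choose one of least diameter $d$. Let $s,s'$ be two of its points at distance $d$. Each of the other five points is at distance at least $d/2$ from $s$ or from $s'$. After exchanging $s$ and $s'$ if necessary, three of them are at distance at least $d/2$ from $s$. Together with $s'$ they form a set $I$ of four points, with
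\[d/2\leqslant|z-s|\leqslant d\qquad(z\in I).\]

A square of side $d/2$ has diameter less than $d$, so it contains at most six points of $S$. The square of side $10d$ centred at $s$ therefore contains at most $2400$ points of $S$. So there is a set $O\subset S$ of four points at distance at least $5d$ from $s$. We put $\Sigma=\{s\}\cup I\cup O$.

We now choose a frame of centre $s$ and scale $d$. Pick $\rho_1\in\{\frac18,\frac14\}$ and $\rho_2\in\{2,3\}$ so that both circles are at distance at least $d/16$ from $o$. Consider the six radial segments between the circles whose directions are multiples of $\pi/3$. They are at mutual distance at least $d/8$. So each of the at most five points of $I\cup\{o\}$ is at distance less than $d/16$ from at most one of them. We use a segment at distance at least $d/16$ from all these points.

The resulting frame $\Theta$ satisfies 2), and it is at distance at least $d/16$ from $\Sigma\cup\{o\}$. In particular $\Theta^+$ is disjoint from $\Sigma$.

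Let $z\in\Theta^+$. Then $|z-s|<4d$. Since $d\leqslant2R_1$, we have $|z-o|<9R_1<\lambda R_1$. If $R_0\geqslant10d$, then $|z-o|>R_0-4d>R_0/\lambda$. If $R_0<10d$, then
\[|z-o|>\frac d{16}-\frac d{20}=\frac d{80}>\frac{10d}\lambda>\frac{R_0}\lambda.\]
This proves 1).
\end{proof}

\section{Line subbundles on $w$-covers}\label{Sec:B}

In this section we prove Theorem B.

\subsection{Choice of a complex model}

The curve $X$ is defined over a countable algebraically closed subfield of $k$. We fix such a subfield and an embedding of it in $\C$, and so obtain a compact Riemann surface $X_\C$. We also fix finitely many holomorphic charts of $X_\C$, say $N_X$ of them, each with image $\{|z|<4\lambda\}$, whose unit discs cover $X_\C$. We shall prove Theorem B with
\[c:=\frac{\kappa c_1}{4\pi N_X},\qquad c'':=\frac{\kappa}{2\pi}.\]

Let $X'\to X$ be a Galois cover branched over $m$ points. It is defined over a countable algebraically closed field $k_0\subset k$ containing the previous one, and we extend the embedding to $k_0$. Until the last paragraph of this section we work over $\C$ and omit the subscript.

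One of the $N_X$ unit discs contains a set $S$ of at least $m/N_X$ branch points. Put $q=\lfloor c_1|S|\rfloor$. Then
\begin{equation}\label{Equ:q}
\frac{(q-1)\kappa}{4\pi}\geqslant cm-c''.
\end{equation}
If $q\leqslant1$, the right-hand side is not positive, and the trivial bundle has the required property. So we assume that $q\geqslant2$.

\subsection{Construction of a flat bundle}

Lemma \ref{Lem:annuli} provides annuli $Z_1,\dots,Z_q$ in the chosen chart. Let $U_i$ be the interior of $\lambda Z_i$. The $U_i$ are pairwise disjoint connected open subsets of $X$. Lemma \ref{Lem:frame} provides in each $U_i$ a frame $\Theta_i$ and a set $\Sigma_i$ of nine branch points.

For $s\in\Sigma_i$, let $e_s\geqslant2$ be the ramification index of $X'\to X$ above $s$, and put
\[\theta_s:=2\pi\,\frac{\lfloor e_s/2\rfloor}{e_s}\in[2\pi/3,\pi].\]
The order of a rotation of angle $\theta_s$ divides $e_s$.

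\begin{lemm}\label{Lem:glue}
There is a flat sphere bundle on $X\setminus\bigcup_i\Sigma_i$ which is twisted on each collar $\Theta_i^+$, and whose local monodromy at each $s\in\bigcup_i\Sigma_i$ has angle $\theta_s$.
\end{lemm}

\begin{proof}
Fix $i$, and regard $U_i$ as a subset of $\PP^1(\C)$ through the chart. Let $s$ be the point of $\Sigma_i$ in the inner face of $\Theta_i$. Let $A$ be a rotation of angle $\theta_s$, and choose $B$ by Lemma \ref{Lem:delta}. Consider the flat bundle on $\Theta_i$ with holonomies $A$ and $B$.

This bundle extends to the inner face minus $s$, with local monodromy $A$. By Lemma \ref{Lem:four}, the holonomy along the boundary of each of the other two faces is a product of four rotations, whose angles are those attached to the four points of $\Sigma_i$ in that face. So the bundle also extends to these faces minus $\Sigma_i$, with the required local monodromies. We obtain a flat sphere bundle $P_i$ on $\PP^1(\C)\setminus\Sigma_i$, which is twisted on $\Theta_i^+$.

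Choose a compact simple smooth arc $T_i\subset U_i$ passing through the points of $\Sigma_i$. Since $\PP^1(\C)\setminus T_i$ is simply connected, $P_i$ has a flat trivialization on it, and in particular on $U_i\setminus T_i$. By means of these trivializations, we glue the restrictions of the $P_i$ to the disjoint sets $U_i\setminus\Sigma_i$ with the trivial bundle on $X\setminus\bigcup_iT_i$.
\end{proof}

The pull-back of this bundle to $X'$ has trivial local monodromy at every point above $\bigcup_i\Sigma_i$. It therefore extends to a flat sphere bundle $P$ on $X'$. Let $E_0$ be a holomorphic vector bundle of rank two whose bundle of lines is $P$. By GAGA, it is algebraic.

Let $Y\to X'$ be a cover such that $Y\to X$ is a $w$-cover. Since the $q$ collars are disjoint, Proposition \ref{Pro:local} shows that every smooth section $x$ of $P_Y$ satisfies
\begin{equation}\label{Equ:total}
\En(x)\geqslant q\kappa\deg(Y/X).
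\end{equation}

\subsection{End of the proof}

The bundle $E_0$ need not be defined over $k_0$, so we replace it by a nearby one. By spreading out, there are a smooth variety $V$ over $k_0$, a vector bundle $\mathcal E$ on $X'\times V$ defined over $k_0$, and a point $t_0\in V(\C)$ such that $\mathcal E_{t_0}\simeq E_0$.

Near $t_0$ the family $\mathcal E$ is smoothly trivial. Hence, for $t$ close to $t_0$, the bundle $\mathcal E_t$ is isomorphic to $E_0$ equipped with an operator $\bar\partial_{E_0}+\alpha_t$, and $\|\alpha_t\|_\infty\to0$ as $t\to t_0$.

The field $k_0$ is algebraically closed and dense in $\C$. Using \'etale coordinates on $V$, one sees that $V(k_0)$ is dense in $V(\C)$ for the classical topology. So we may choose $t\in V(k_0)$ with $C\|\alpha_t\|_\infty^2\leqslant\kappa$, where $C$ is the constant of Proposition \ref{Pro:degree}. We put $E:=\mathcal E_t$.

Let $Y$ be as above, let $n=\deg(Y/X)$, and let $M$ be a line subbundle of $E_Y$. It defines a smooth section $x$ of $P_Y$. By \eqref{Equ:total} and Proposition \ref{Pro:degree},
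\[q\kappa n\leqslant\En(x)\leqslant4\pi n\big(\mun(E)-\degn M\big)+\kappa n.\]
Together with \eqref{Equ:q}, this gives
\begin{equation}\label{Equ:gap}
\mun(E)-\degn M\geqslant cm-c''.
\end{equation}

Finally we return to the field $k$. The bundle $E$ is defined over $k_0$, so it gives a bundle on $X'$ over $k$. Any pair $(Y,M)$ over $k$ as in Theorem B is defined over a countable algebraically closed field $k_1$, with $k_0\subset k_1\subset k$. The embedding of $k_0$ in $\C$ extends to $k_1$. Degrees and monodromy groups do not change under extensions of algebraically closed constant fields. So \eqref{Equ:gap} holds for $(Y,M)$, and Theorem B is proved.\qed

\section{Hermite constants}\label{Sec:A}

In this last section we pass from rank two to arbitrary rank, and then to linear equations.

\subsection{Proof of Theorem A}

The upper bound is Proposition \ref{Pro:upper}. For the lower bound, let $c$ and $c''$ be the constants of Theorem B for the word $w^2$. Let $L\subset K$ be a finite Galois extension of $F$, ramified at $m$ places, and put $\Delta=cm-c''$. Every finite subset of $S$ ramifies in some such $L$. So it suffices to prove that
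\begin{equation}\label{Equ:final}
\gamma_r(K)\geqslant\Delta-\tfrac12\qquad(r\geqslant2).
\end{equation}
We may assume that $\Delta\geqslant0$.

Let $E$ be the bundle on $X_L$ given by Theorem B. Twisting $E$ by a line bundle does not affect the conclusion of that theorem, so we may assume that $\deg E\in\{0,1\}$. Every $w$-cover is a $w^2$-cover. By Lemma \ref{Lem:covers}, we therefore have
\[\udeg_KE\leqslant\mun(E)-\Delta\leqslant\tfrac12-\Delta.\]

Next consider the bundle $E':=\mathrm{Sym}^2E\otimes(\det E)^{-1}$, of rank three and degree zero. Let $L'$ be a finite extension of $L$ in $K$, and let $M$ be a line subbundle of $E'$ on $X_{L'}$. The generic fibre of $M\otimes\det E$ is spanned by a binary quadratic form. This form factors on a cover $Y\to X_{L'}$ of degree at most two, and its factors span line subbundles $M_1,M_2$ of $E_Y$.

The product map $M_1\otimes M_2\to\mathrm{Sym}^2E_Y$ is injective on every fibre, so its image is $(M\otimes\det E)_Y$. By Lemma \ref{Lem:covers}, $Y\to X$ is a $w^2$-cover. Theorem B then gives
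\[\degn M=\degn M_1+\degn M_2-2\mun(E)\leqslant-2\Delta.\]
Thus $\udeg_KE'\leqslant-2\Delta\leqslant\frac12-\Delta$.

For any $r\geqslant2$ there is a direct sum $G$ of copies of $E$ and $E'$ with $\rk G=r$. It satisfies $\mun(G)\geqslant0$. A line subbundle of a pull-back of $G$ maps non-trivially to one of the summands, so $\udeg_KG\leqslant\frac12-\Delta$. This proves \eqref{Equ:final}, and Theorem A follows with $c'=c''+\frac12$.\qed

\subsection{Proof of Corollary \ref{Cor:equation}}

We apply Theorem B to the word $w^{D!}$. Since $S$ is infinite, there is a finite Galois subextension $L$ of $K/F$ whose number $m$ of ramified places satisfies $cm-c''\geqslant T$. Let $E$ be the resulting bundle on $X_L$.

After a twist, $E^\vee$ is generated by its global sections. As $X_L$ is a curve, three general sections suffice. So there is an exact sequence
\[0\longrightarrow E\longrightarrow\cO^{\oplus3}\longrightarrow\det E^\vee\longrightarrow0.\]
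At the generic point, the last map is a linear form $\ell\in L^3$, and $h(\ell)=-\degn E$.

Let $x$ be a non-zero solution in an extension of $K$ of degree at most $D$. It is defined over an extension $L''$ of degree at most $D$ of some finite extension $L'$ of $L$ in $K$. By Lemma \ref{Lem:covers}, $X_{L''}\to X$ is a $w^{D!}$-cover. The vector $x$ spans a line subbundle $M$ of $E_{X_{L''}}$ with $h(x)=-\degn M$. Hence
\[h(x)-\tfrac12h(\ell)=\mun(E)-\degn M\geqslant T.\]
This proves the corollary.\qed

\begin{rema}
The constant $\kappa$ depends on the law. The proof therefore says nothing about the maximal solvable extension or the maximal nilpotent extension of $F$, whose Galois groups satisfy no law. We do not know whether these are Siegel fields. The proof also relies on the complex topology of $X$, and we do not know a substitute for Proposition \ref{Pro:local} in positive characteristic or over number fields.
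\end{rema}

\end{document}
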